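\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\DeclareMathOperator{\Var}{Var}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newtheorem*{main}{Main Theorem}
\newtheorem*{cor}{Corollary}
\newtheorem*{thm}{Theorem}
\newtheorem{lem}{Lemma}

\title[Eigenvalues in short windows]{Eigenvalues in short windows, the parity
of inverses and the size of Kloosterman sums}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
Counted with Kuznetsov's weights, the eigenvalues of the modular surface have
number variance of Poisson order in the range of windows studied by Li and
Sarnak. The same method shows that the exponent $1/2$ in Lehmer's parity
problem is best possible.
\end{abstract}
\maketitle

A {\em Maass cusp form} is an eigenfunction of the Laplacian on
$\mathrm{SL}_2(\Z)\backslash\mathbb{H}$ that vanishes at the cusp. Take an
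orthonormal basis of such forms, with eigenvalues $\frac14+t_j^2$, $t_j>0$,
and Fourier expansions
$\sqrt{y}\sum_{n\neq0}\rho_j(n)K_{it_j}(2\pi|n|y)e(nx)$. Fix $n\geq1$ once and
for all, and give $t_j$ the weight $\alpha_j=|\rho_j(n)|^2/\cosh\pi t_j$.
Kuznetsov \cite{Ku} proved that
\[\sum_{t_j\leq T}\alpha_j=\frac{T^2}{\pi^2}+R(T),\qquad R(T)=O(T\log T).\]
How much does this count fluctuate?

The spectrum of a typical hyperbolic surface is believed to be rigid. That of
the modular surface is believed to look, at close range, like a Poisson process
\cite{BLS}: the count in a short window should have a variance as large as its
mean. Let $h$ be a real, even Schwartz function, let
$\widehat h(\xi)=\int h(u)e(-u\xi)\,du$, and put $L=\frac1\pi\log T$. We define
\[\Delta_h(t)=\sum_j\alpha_j\,h(L(t_j-t))-\frac{2t\,\widehat h(0)}{\pi^2L},
\qquad \Var_h(T)=\frac1T\int_T^{2T}\Delta_h(t)^2\,dt.\]
A Poisson process would give a variance of order $T/\log T$. If $\widehat h$ is
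supported inside $(-1,1)$, the windows are too wide for this: as we shall see,
$\Delta_h(t)$ is then $O((\log T)^2)$. The question is what happens once the
support goes beyond $[-1,1]$.

Counts without weights were studied by Luo and Sarnak \cite{LuS} and by
Rudnick \cite{Ru}, by means of Selberg's trace formula. Sarnak \cite{Sa}
observed that, with weights, one can halve the width of the windows, and the
problem was taken up by Li and Sarnak \cite{LiS}. For supports inside $(-2,2)$,
they expressed the variance as a mean square of Kloosterman sums, with the
{\em modulus} varying. Such means are hard to bound from below, since we cannot
even rule out that Kloosterman sums to prime moduli are all very small. The
methods of Fouvry and Michel \cite{FM} place the variance between
$T(\log T)^{-2+o(1)}$ and $T(\log T)^{-1+o(1)}$, and so leave open whether it
has the Poisson order. It does.

\begin{main}
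Suppose that the support of $\widehat h$ is a compact subset of $(-2,2)$ not
contained in $[-1,1]$. Then, for all large $T$,
\[\Var_h(T)\asymp\frac{T}{\log T}.\]
\end{main}

The implied constants depend on $h$ and $n$. The lower bound passes to sharp
windows, and to the remainder itself.

\begin{cor}
Fix $a>0$, and let $R_a(t)=R(t+a/L)-R(t-a/L)$. For all large $T$,
\[\frac1T\int_T^{2T}R_a(t)^2\,dt\gg\frac{T}{\log T},\qquad
\frac1T\int_T^{2T}R(t)^2\,dt\gg\frac{T}{\log T}.\]
\end{cor}

What is settled here is the order of the variance; I do not prove an asymptotic
formula\footnote{One obstacle is that a positive proportion of moduli $c$ have
a prime factor larger than $c^{0.99}$, say. We shall bound their contribution
from above, but cannot evaluate it.}.

There is an elementary question of the same kind. For $q>1$ odd and $0<a<q$
prime to $q$, let $\bar a$ be the inverse of $a$ modulo $q$, with $0<\bar a<q$.
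D.~H.~Lehmer asked, for prime $q$, how often $a$ and $\bar a$ have opposite
parity \cite[F12]{Gu}. For any odd $q$, this happens
$\frac12(\varphi(q)-D(q))$ times, where $D(q)=\sum_a(-1)^{a+\bar a}$. Zhang
\cite{Zh} proved that $D(q)\ll q^{1/2+\epsilon}$. If the congruence
$ab\equiv1$ is replaced by $ab\equiv c$, the exponent $1/2$ is known to be right
on average over $c$ (\cite{Zh2}), but this says nothing about $c=1$.

\begin{thm}
For every $A>0$ there is a $B$ such that, for all large $x$,
\[|D(q)|\geq\sqrt q\,(\log q)^A\]
for at least $x/(\log x)^B$ odd integers $q\leq x$.
\end{thm}

Both results come from the fact that a Kloosterman sum is a product over the
primes dividing its modulus. The many small primes account for its size. The
few large ones need only be kept from spoiling it, and this is a task for the
large sieve. Let us begin with such products in general.

\medskip
{\em Twisted products. The upper bound.}
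Let $M\geq1$. Suppose we are given, for each prime $p$, a function
$V_p:(\Z/p\Z)^*\to[0,M]$, with mean value $g(p)$. For $q$ square-free, put
\[V(q)=\prod_{p|q}V_p(q/p),\qquad g(q)=\prod_{p|q}g(p),\qquad
G(x)=\prod_{p\leq x}\Bigl(1+\frac{g(p)}p\Bigr).\]
We write $\sum^\flat$ for a sum over square-free integers. For $m$ square-free
and $a\in(\Z/m\Z)^*$, let $U_m(a)=\prod_{p|m}V_p(am/p)$. Thus $U_m(\ell)$ is
the part of $V(m\ell)$ that comes from the primes dividing $m$. By the Chinese
remainder theorem, $U_m$ has mean value $g(m)$.

\begin{lem}\label{lem:up}
For $x\geq2$, we have $\sum^\flat_{q\leq x}V(q)\ll_M xG(x)/\log x$.
\end{lem}

Bounds of this type go back to Hooley \cite{Ho}; those in \cite{FM} and
\cite{KS} have an extra power of $\log\log x$. We avoid it by splitting $q$ in
the manner of Erd\H{o}s \cite{Er} and Shiu \cite{Sh}.

\begin{proof}
We may assume that $x$ is large. Let $z=x^{1/4}$. The integers $q\leq z$
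contribute $O_M(x^{1/2})$. If $q>z$, list its prime factors in increasing
order, let $m$ be the largest initial product not exceeding $z$, and write
$q=m\ell$. The least prime factor $p$ of $\ell$ satisfies $mp>z$. Set $k=1$ if
$p>z^{1/2}$; otherwise, define $k\geq2$ by $z^{1/(k+1)}<p\leq z^{1/k}$.

All prime factors of $\ell$ exceed $v=z^{1/(k+1)}\geq\sqrt2$, and so
$V(q)\leq M^{4k+4}U_m(\ell)$. Since $x/m^2\geq v^2$, the usual upper-bound
sieve shows that each reduced class modulo $m$ contains
$O(x/(m\varphi(m)\log v))$ such integers $\ell\leq x/m$. Hence a given $k$
contributes
\begin{equation}\label{eq:k}
\ll M^{4k+4}\,\frac{kx}{\log x}\sum_m\frac{g(m)}m,
\end{equation}
the sum being over the $m$ that can occur. For $k=1$, this sum is at most
$G(x)$.

For $k\geq2$, we have $m>z^{1/2}$, and $m$ has no prime factor above
$y=z^{1/k}\geq2$. Let $\lambda=2\log(2M^4)$ and $\theta=\lambda/\log y$. By
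convexity, $p^\theta\leq1+e^\lambda\log p/\log y$ for $p\leq y$. Therefore
\[\sum_m\frac{g(m)}m\leq z^{-\theta/2}\prod_{p\leq y}
\Bigl(1+\frac{g(p)p^\theta}{p}\Bigr)\ll_M(2M^4)^{-k}G(x).\]
It remains to sum (\ref{eq:k}) over $k$.
\end{proof}

{\em Three large primes. The lower bound.}
Some hypothesis is needed here, as a single vanishing factor kills the whole
product.

\begin{lem}\label{lem:low}
Suppose there is a $\delta>0$ such that, for every large prime $p$, we have
$V_p\geq\delta$ on at least nine tenths of $(\Z/p\Z)^*$. Then
$\sum^\flat_{q\leq x}V(q)\gg xG(x)/\log x$ for all large $x$.
\end{lem}

We shall take $q=mp_1p_2p_3$, with $m$ small and each $p_i$ near $x^{1/3}$. We
do not need the factors at $p_1$, $p_2$, $p_3$ to be independent of each other:
if each is rarely small, then often none is. This device is due to Michel
\cite{Mi}, and is used in \cite{FM}. The point is that ``rarely'' must now be
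measured with the weight $U_m$, which may be concentrated on very few $q$.

We use the large sieve in two forms. For complex $a_\ell$,
\begin{equation}\label{eq:ls}
\sum_{d\leq Q}\ \sum_{\substack{\chi\bmod d\\ \text{primitive}}}
\Bigl|\sum_{\ell\leq N}a_\ell\chi(\ell)\Bigr|^2
\leq(N+Q^2)\sum_{\ell\leq N}|a_\ell|^2.
\end{equation}
If $a_\ell=0$ whenever $\ell$ has a prime factor $\leq Q$, then (\ref{eq:ls})
still holds with a factor $\log(Q/d)$ inserted in the sum over $d$. This second
form is due to Bombieri and Davenport (see \cite[Th.\ 8]{Bo}).

\begin{proof}
Fix powers of two $X_2$, $X_3$ with $x^{0.34}\leq X_2<X_3\leq x^{0.35}$. Let
$m\leq Y=x^{0.01}$ be square-free, and put $X_1=x/(8mX_2X_3)$, so that
$x^{0.29}\leq8X_1\leq x^{0.32}$. Let $\mathcal P_i$ be the set of primes in
$(X_i,2X_i]$. Then
\begin{equation}\label{eq:count}
|\mathcal P_1||\mathcal P_2||\mathcal P_3|\asymp\frac{x}{m(\log x)^3}.
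\end{equation}
Choose $p_i\in\mathcal P_i$ uniformly and independently. The integer
$q=mp_1p_2p_3$ is square-free and at most $x$. It determines $m$, the $p_i$,
$X_2$ and $X_3$, because $p_1<p_2<p_3$ are its three largest prime factors.

Write $\mu_i(\chi)=\E\,\chi(p_i)$ and $A_m=\E\,U_m(p_1p_2p_3)$. Expand
$U_m=\sum_{\chi\bmod m}u_\chi\chi$. As $U_m\geq0$, we have
$|u_\chi|\leq u_{\chi_0}=g(m)$. Hence
\[A_m\geq g(m)\Bigl(1-\sum_{d|m,\ d>1}\eta(d)\Bigr),\qquad
\eta(d)=\sum_{\substack{\chi\bmod d\\ \text{primitive}}}
|\mu_2(\chi)\mu_3(\chi)|.\]
Note that $\eta(d)$ does not depend on $m$. Apply the second form of
(\ref{eq:ls}) to $\mu_i$, for $i=2,3$, with $Q=X_i^{1/2}$. The right side is
$O(\log x)$, whereas $\log(Q/d)\gg\log x$ for $d\leq Y$. By Cauchy--Schwarz,
$\sum_{d\leq Y}\eta(d)\leq\kappa$ for an absolute constant $\kappa\geq1$.

From now on, let $m$ run only over the square-free integers $\leq Y$ with no
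prime factor $\leq2\kappa M$, and let $\Sigma=\sum_mg(m)/m$. Every divisor
$d>1$ of such an $m$ has $g(d)/d\leq1/(2\kappa)$. Consequently
\begin{equation}\label{eq:mass}
\sum_m\frac{A_m}m\geq\Sigma-\frac{\Sigma}{2\kappa}\sum_{d\leq Y}\eta(d)
\geq\frac\Sigma2.
\end{equation}
Moreover, $\Sigma\gg_MG(x)$. Indeed, let $y=Y^{1/(4M)}$, and give the weight
$g(m)/m$ to each square-free $m$ composed of primes in $(2\kappa M,y]$. The
total weight is $\gg_MG(x)$. The weighted mean of $\log m$ is at most
$M\sum_{p\leq y}(\log p)/p\leq\frac12\log Y$, so at least half of the weight
lies on $m\leq Y$.

Now for the large primes. Let $B_p$ be the indicator function of the set where
$V_p<\delta$. Write $B_p=b_p+\sum_\psi\beta_\psi\psi$, where $\psi$ runs over
the non-principal characters modulo $p$. Then $b_p\leq\frac1{10}$ for large
$p$, and $\sum_\psi|\beta_\psi|^2\leq1$. Let $\{i,j,k\}=\{1,2,3\}$. Averaging
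first over $p_j$ and $p_k$, and then using Cauchy--Schwarz, we get
\[\E\,U_m(p_1p_2p_3)B_{p_i}(q/p_i)\leq\frac{A_m}{10}
+g(m)\sum_{\chi\bmod m}\Bigl(\frac1{|\mathcal P_i|}\sum_{p\in\mathcal P_i}
\sum_\psi|\mu_j(\chi\psi)\mu_k(\chi\psi)|^2\Bigr)^{1/2}.\]
For fixed $\chi$, the product $\mu_j(\chi\psi)\mu_k(\chi\psi)$ has the form
$\sum_{\ell\leq4x^{0.7}}a_\ell\psi(\ell)$, with
$\sum|a_\ell|^2=1/(|\mathcal P_j||\mathcal P_k|)$. The characters $\psi$ are
primitive, with moduli at most $2x^{0.35}$. By (\ref{eq:ls}) and
(\ref{eq:count}), the expression in parentheses is $O(mx^{-0.3}(\log x)^3)$.
The last term is thus $O(g(m)x^{-0.1})$.

Since $V(q)\geq\delta^3U_m(p_1p_2p_3)\bigl(1-\sum_iB_{p_i}(q/p_i)\bigr)$, it
follows that
\[\E\,V(q)\geq\delta^3\Bigl(\frac7{10}A_m-O(g(m)x^{-0.1})\Bigr).\]
Recall that $A_m\geq0$. By (\ref{eq:count}) and (\ref{eq:mass}), the pair
$(X_2,X_3)$ contributes $\gg x\Sigma/(\log x)^3$ to our sum. There are
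$\gg(\log x)^2$ pairs.
\end{proof}

{\em Kloosterman sums.}
Let $S(a,b;c)=\sum e((ax+b\bar x)/c)$, where $x$ runs over $(\Z/c\Z)^*$, and
let $K(a,b;c)=S(a,b;c)/\sqrt c$. These numbers are real. For $c$, $d$ coprime,
\begin{equation}\label{eq:twist}
K(a,b;cd)=K(a\bar d,b\bar d;c)\,K(a\bar c,b\bar c;d).
\end{equation}
Weil's bound states that $|K(a,b;c)|\leq\tau(c)(a,b,c)^{1/2}$.

We also need the vertical Sato--Tate law. Let $C_k=\frac1{k+1}\binom{2k}k$ be
the $(2k)$th moment of the semicircle law on $[-2,2]$. For $i,j\geq0$,
uniformly for $t\not\equiv0,1\bmod p$,
\begin{equation}\label{eq:st}
\frac1{p-1}\sum_{b=1}^{p-1}K(b,b;p)^{2i}K(tb,b;p)^{2j}
=C_iC_j+O_{i,j}(p^{-1/2}).
\end{equation}
This is a standard consequence of the work of Deligne and Katz. We have
$K(tb,b;p)=K(tb^2,1;p)$. The Kloosterman sheaf and its dilate by $t$ have
joint monodromy group $\mathrm{SL}_2\times\mathrm{SL}_2$, both arithmetic and
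geometric (\cite{Ka}; see \cite[\S3]{FKM}), and this group, being connected,
is unchanged on pulling back by $b\mapsto b^2$. In particular, as
$p\to\infty$, the values $K(b,b;p)^2$ have a limiting distribution with no atom
at $0$. Their powers therefore satisfy the hypothesis of Lemma \ref{lem:low}.

Take $V_p(a)=K(n\bar a,n\bar a;p)^2$, which is at most $4n$. Then
$V(q)=K(n,n;q)^2$ by (\ref{eq:twist}), and $G(x)\asymp\log x$ by
(\ref{eq:st}). I claim that
\begin{equation}\label{eq:second}
\sum_{c\leq x}K(n,n;c)^2\asymp x.
\end{equation}
The lower bound is Lemma \ref{lem:low}. For the upper bound, write $c=sq$, with
$s$ square-full, $q$ square-free and $(s,q)=1$. Then
$K(n,n;c)^2\leq n\tau(s)^2K(n\bar s,n\bar s;q)^2$. Apply Lemma \ref{lem:up} to
the functions $a\mapsto V_p(sa)$, replaced by $0$ when $p|s$. We find that $s$
contributes $O(x\tau(s)^2/s)$, and $\sum\tau(s)^2/s$ converges over the
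square-full numbers.

\medskip
{\em From moduli to eigenvalues.}
The reduction that follows is in substance that of \cite{Sa} and \cite{LiS}; we
give it in full. Let $H$ be even, holomorphic in $|\Im r|\leq1$, and
$O((1+|r|)^{-3})$ there. Kuznetsov's formula (\cite{Ku}, \cite[Thm.\ 2.2]{Mo})
reads
\[\begin{aligned}
\sum_j\alpha_jH(t_j)&+\frac1\pi\int_{-\infty}^\infty
\frac{|\sigma_{2ir}(n)|^2}{|\zeta(1+2ir)|^2}H(r)\,dr\\
&=\frac1{\pi^2}\int_{-\infty}^\infty r\tanh(\pi r)H(r)\,dr
+\sum_{c\geq1}\frac{K(n,n;c)}{\sqrt c}H^+\Bigl(\frac{4\pi n}c\Bigr),
\end{aligned}\]
where $\sigma_s(n)=\sum_{d|n}d^s$ and
\[H^+(x)=\frac{2i}\pi\int_{-\infty}^\infty F(r)H(r)\,dr,\qquad
F(r)=\frac{rJ_{2ir}(x)}{\cosh\pi r}.\]

Let $\widehat h$ be supported in $[-b,b]$, $b<2$, and let $T/2\leq t\leq3T$.
Take $H(r)=h(L(r-t))+h(L(r+t))$. The function $h$ is entire, and, for real $u$
and $y$ with $y$ bounded,
\begin{equation}\label{eq:pw}
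h(L(u+iy))\ll_NT^{2b|y|}(1+|u|)^{-N}
\end{equation}
for every $N$. The terms $h(L(t_j+t))$ contribute $O(1)$. The integral on the
left is $O((\log T)^2)$, since $1/\zeta(1+ir)\ll\log(2+|r|)$. The integral on
the right, with its factor $\pi^{-2}$, is $2t\widehat h(0)/(\pi^2L)+O(1)$. Thus
$\Delta_h(t)$ equals the sum over $c$, up to $O((\log T)^2)$.

For $0<x\leq4\pi n$ and $\Re\nu\geq0$, the power series for $J_\nu$ gives
\begin{equation}\label{eq:bessel}
J_\nu(x)=\frac{(x/2)^\nu}{\Gamma(\nu+1)}
\Bigl(1+O\Bigl(\frac1{|\nu+1|}\Bigr)\Bigr).
\end{equation}
Let us first discard the moduli $c>T^{b/2}$. Move the contour in $H^+$ to
$\Im r=-k$, where $k$ is a large integer. By (\ref{eq:pw}) and
(\ref{eq:bessel}), the poles of $1/\cosh\pi r$ contribute $O_k(xT^{-10})$. On
the new line, $F(r)\ll_kx^{2k}|r|^{1/2-2k}$ by Stirling's formula. Hence
\[H^+(x)\ll_kT^{1/2}(xT^{b-1})^{2k}+xT^{-10}.\]
As $b-1<b/2$, Weil's bound shows that these moduli contribute $O(1)$.

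Now let $c\leq T^{b/2}$ and $x=4\pi n/c$. For real $r$, we have
$F(-r)=-\overline{F(r)}$ and $F(r)\ll(1+|r|)^{1/2}$. For $r\geq1$,
(\ref{eq:bessel}) and Stirling's formula give
\[F(r)=\sqrt{r/\pi}\;e^{-i\phi_c(r)}+O(r^{-1/2}),\qquad
\phi_c(r)=2r\log\frac{cr}{\pi en}+\frac\pi4.\]
So $H^+(x)=-\frac4\pi\int h(L(r-t))\,\Im F(r)\,dr$, and we may restrict the
integral to $|r-t|\leq T/4$. In that range, $\sqrt r=\sqrt t+O(|r-t|T^{-1/2})$
and
\[\phi_c(r)=\phi_c(t)+2(r-t)\log\frac{ct}{\pi n}+O\Bigl(\frac{(r-t)^2}T\Bigr).\]
It follows that
\[H^+(x)=\frac{4\sqrt t}{\pi^{3/2}L}\,w_c(t)\sin\phi_c(t)+O(T^{-1/2}),\qquad
w_c(t)=\widehat h\Bigl(\frac{\log(ct/\pi n)}{\log T}\Bigr).\]
Summing the errors by Weil's bound, we obtain
$\Delta_h(t)=P(t)+O((\log T)^2)$, where
\[P(t)=\frac{4\sqrt t}{\pi^{3/2}L}\sum_{c\leq T^{b/2}}
\frac{K(n,n;c)}{\sqrt c}\,w_c(t)\sin\phi_c(t).\]
(If $b<1$ and $T$ is large, every $w_c$ vanishes. This is the rigidity
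mentioned at the beginning.)

Let $W\geq0$ be a fixed non-zero smooth function supported in $[1/2,3]$. We
expand $P(t)^2$ and integrate against $W(t/T)$. The amplitudes
$tW(t/T)w_c(t)w_{c'}(t)$ have $k$th derivative $O_k(T^{1-k})$. For $c\neq c'$,
the phase $\phi_c-\phi_{c'}$ is linear, with slope at least $T^{-b/2}$ in
absolute value. The phase $\phi_c+\phi_{c'}$ has derivative $\gg1$, and $k$th
derivative $O_k(T^{1-k})$ for $k\geq2$. Repeated integration by parts disposes
of all these terms, and leaves
\begin{equation}\label{eq:diag}
\int W\Bigl(\frac tT\Bigr)P(t)^2\,dt=\frac8{\pi^3L^2}\int tW\Bigl(\frac tT\Bigr)
\sum_{c\leq T^{b/2}}\frac{K(n,n;c)^2}c\,w_c(t)^2\,dt+O(1).
\end{equation}

By (\ref{eq:second}) and partial summation, the sum over $c$ is $O(\log T)$. On
the other hand, $|\widehat h|$ is bounded below on some interval in $(1,b)$.
Hence $|w_c(t)|\gg1$ for $T^{\beta}\leq c\leq T^{\beta'}$, for some fixed
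$0<\beta<\beta'<b-1$. By (\ref{eq:second}) again, these $c$ contribute
$\gg\log T$. We conclude that
\begin{equation}\label{eq:W}
\int W(t/T)\,\Delta_h(t)^2\,dt\asymp_W\frac{T^2}{\log T}.
\end{equation}
Taking for $W$ a majorant and a minorant of the indicator function of $[1,2]$,
we obtain the Main Theorem.

For the corollary, let $h$ be the convolution of the indicator function of
$[-a,a]$ with a function $f$ such that $\widehat f$ is smooth, real, even,
positive on $[1,3/2]$ and compactly supported in $(-2,2)$. Then (\ref{eq:W})
applies to $h$. Setting $R(t)=0$ for $t<0$, we have
\[\Delta_h(t)=\int h(L(r-t))\,dR(r)+O(1)
=\int_{|u|\leq\sqrt T}f(u)R_a(t+u/L)\,du+O(1).\]
By (\ref{eq:W}) and Minkowski's inequality,
\[\frac{T}{\sqrt{\log T}}\ll\|\Delta_h\|_{L^2[1.4T,1.6T]}
\ll\|R_a\|_{L^2[1.2T,1.8T]}+\sqrt T
\ll\|R\|_{L^2[T,2T]}+\sqrt T.\]
Both assertions follow.

\medskip
{\em Lehmer's problem. Making one term dominate.}
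In (\ref{eq:diag}), different Kloosterman sums could not cancel, because they
came with different frequencies. The number $D(q)$ is a combination of many
sums to the {\em same} modulus. What keeps these from cancelling?

Define $f$ on $\Z/q\Z$ by $f(0)=0$, $f(b)=1$ for $0<b<q/2$ and $f(b)=-1$ for
$q/2<b<q$. Then $(-1)^a=f(\bar2a)$ for $0<a<q$. We can write
\[f(b)=\sum_{0<|r|<q/2}\gamma_re(rb/q),\qquad
\gamma_r=-\frac{2i}q\sum_{0<b<q/2}\sin\frac{2\pi rb}q.\]
Here $\gamma_{-r}=-\gamma_r$, $|\gamma_r|\ll1/|r|$ and $|\gamma_1|\gg1$. Put
$K_{r,s}(q)=K(\bar2r,\bar2s;q)$, and note that $K_{-1,-1}=K_{1,1}$. For
$q\leq x$,
\begin{equation}\label{eq:D}
\frac{D(q)}{\sqrt q}=\sum_{r,s}\gamma_r\gamma_sK_{r,s}(q)
=2\gamma_1^2K_{1,1}(q)
+O\Bigl(\sum_{\substack{0<|r|,|s|\leq x\\ rs\neq1}}
\frac{|K_{r,s}(q)|}{|rs|}\Bigr).
\end{equation}

For a typical $q$, there is no reason why the first term should be the largest.
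Let us therefore change our notion of what is typical. Fix $k$ so large that
$C_{k+1}-C_k>\max(4,2A)$, and define
\[\|\Phi\|^2=\sideset{}{^\flat}\sum_{\substack{1<q\leq x\\ q\text{ odd}}}
K_{1,1}(q)^{2k}\,|\Phi(q)|^2.\]
At each prime dividing $q$, this weight favours large values of $K_{1,1}$, and
is indifferent to the other sums. Over all primes, the advantage adds up to a
power of $\log x$.

Indeed, take $V_2=0$ from now on. By (\ref{eq:twist}), (\ref{eq:st}) and our
two lemmas,
\[\|1\|^2\ll x(\log x)^{C_k-1},\qquad
\|K_{1,1}\|^2\gg x(\log x)^{C_{k+1}-1}.\]
For $rs\neq0,1$, apply Lemma \ref{lem:up} to
\[V_p(a)=\frac{K(b,b;p)^{2k}K(rb,sb;p)^2}{(r,s,p)},\qquad
b\equiv\overline{2a}\bmod p.\]
These functions are bounded by $4^{k+1}$. If $p\nmid2rs(rs-1)$, then
$K(rb,sb;p)=K(rsb,b;p)$, and (\ref{eq:st}) gives $g(p)=C_k+O_k(p^{-1/2})$.
There are $O(\log x)$ other primes, and they multiply $G(x)$ by at most
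$(\log\log x)^{O_k(1)}$. Thus, uniformly in $r$ and $s$,
\[\|K_{r,s}\|^2\ll(r,s)\,x(\log x)^{C_k-1+o(1)}.\]
Now $\sum(r,s)^{1/2}/|rs|\ll(\log x)^2$. By the triangle inequality, the error
term in (\ref{eq:D}) has squared norm at most $x(\log x)^{C_k+3+o(1)}$, which
is $o(\|K_{1,1}\|^2)$. Hence
\[\|D(q)/\sqrt q\,\|^2\gg x(\log x)^{C_{k+1}-1}.\]

The integers $q$ with $|D(q)|<\sqrt q(\log x)^A$ contribute at most
$(\log x)^{2A}\|1\|^2$ to the left side, which is negligible by our choice of
$k$. The remaining $q$ therefore contribute $\gg x$. Each of them contributes
$O(\tau(q)^{2k+2}(\log x)^4)$, by (\ref{eq:D}) and Weil's bound. Since
$\sum_{q\leq x}\tau(q)^{4k+4}\leq x(\log x)^{O_k(1)}$, Cauchy--Schwarz shows
that there are at least $x/(\log x)^B$ of them. This proves the theorem on
Lehmer's problem.

\end{document}
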